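\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\HoTT}{\mathrm{HoTT}}
\newcommand{\LEM}{\mathrm{LEM}}
\newcommand{\tr}[2]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{What Higher Inductive Types Prove about Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher inductive types represent spaces, and one might expect the finitary ones to have nothing new to say about sets. We show that they do. With univalence and excluded middle, the circle proves a sentence of first-order set theory which ZF does not prove, even with a proper class of Grothendieck universes. Correspondingly, there is an elementary topos with universes which is not the category of sets in any model of homotopy type theory. Our main theorem follows this phenomenon through all dimensions. Assuming propositional resizing, the Yoneda groups $\Ext^n$ of a universe closed under $k$-truncated pushouts are provably small exactly when $n\le\min(k,2)$. Thus the first and the second dimension each add a new theorem about sets, but the expected theorem in the third dimension is unprovable. This answers a question of Christensen and Flaten.
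\end{abstract}

\section{Introduction}

Homotopy type theory (HoTT) is meant to be a foundation for all of mathematics, most of which is about sets. The types with trivial path structure form a pretopos \cite{RS}, and under excluded middle they give rise to a model $V$ of ZF \cite[\S10.5]{hott}. The theory also has higher inductive types, most of which are not sets. Sojakova \cite{soj} isolated a basic class of these, the $\mathsf W$-suspensions, and characterized them as homotopy-initial algebras, extending the result of \cite{AGS} on ordinary inductive types. They suffice for pushouts, spheres and truncations.

Can a detour through such types prove anything new about sets? Under the axiom of choice one expects not, since the simplicial model \cite{KL} builds the higher types out of sets. Without choice the matter is less clear. Lumsdaine and Shulman \cite{LS}, following Blass \cite{blass-words}, gave an \emph{infinitary} higher inductive type which, with excluded middle, yields an uncountable regular cardinal; granting large cardinals, ZF does not prove that there is one. They contrasted it with pushouts, which ZF does model as long as univalence is not required. This leaves open the case of pushouts together with univalence, which is the setting of synthetic homotopy theory.

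Consider the circle $\Sph^1$. By univalence, a map $\N\to\Sph^1$ is the same as a sequence of $\Z$-torsors. The circle lies in the lowest universe, so these sequences, however large the sets involved, fall into a \emph{small} set of isomorphism classes. Nothing in ZF guarantees this. In Section~\ref{sets} we turn the observation into a proof that HoTT with excluded middle is not conservative over ZF with Grothendieck universes.

The sequences just mentioned make up the Yoneda group $\Ext^1(\Z[\N],\Z)$, and there is such a group in each degree $n$. Its definition mentions only abelian groups and exact sequences, but ranges over all of them, so it is a priori large. Christensen and Flaten \cite{CF} proved in HoTT that $\Ext^1$ is always small, and asked about the higher groups. Since $\Ext^n(\Z[\N],\Z)$ is a set-level version of the type of maps $\N\to K(\Z,n)$, the natural guess is that the higher inductive types of dimension $n$ make $\Ext^n$ small.

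Our main theorem says that the guess is right for $n=2$ and wrong for every $n\ge3$. Assuming propositional resizing, we prove that $\Ext^2$ is small, and we show that higher inductive types truncated to groupoids do not suffice for this. For $n\ge 3$ we construct a model with excluded middle, pushouts, W-types and localizations in which $\Ext^n(\Z[\N],\Z)$ is not small. The number two comes from a theorem of Kervaire \cite{kervaire}: a group is the fundamental group of an acyclic space exactly when its first two homology groups vanish. We take a permutation model whose symmetry groups have a great deal of higher cohomology, and build its higher types on acyclic spaces with these fundamental groups. The sets see the cohomology and the higher types do not.

Several ingredients are due to others. The use of cohomology to detect failures of choice goes back to Blass \cite{blass-coh}, and the size problem for torsors to Makkai \cite{makkai}. Roberts \cite{roberts} and Karagila \cite{karagila} used class-sized products of groups and of forcings to refute a weak choice principle. We recall that Karagila also described on MathOverflow a model like that of Thm.~\ref{thm_zf}, in answer to a question about the size of categories of anafunctors; we claim no novelty for that forcing argument. The groups we use are built as in \cite{BDH}, and the acyclic spaces as in \cite{dror}.

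\section{Basic Homotopy Type Theory}\label{prelim}

By HoTT we mean the type theory of \cite{hott} with
\begin{itemize}
\item $\Sigma$-, $\Pi$-, identity and W-types, the finite types, and $\N$;
\item univalent universes $\U_0,\U_1,\ldots$, read in the style of Tarski;
\item $\mathsf W$-suspensions with propositional computation rules \cite{soj}.
\end{itemize}
The last are interdefinable with pushouts, and they yield truncations and set quotients \cite{join}. Excluded middle ($\LEM$) and resizing are assumed only where stated, and choice is never assumed inside the theory.

The metatheory is ZFC with a proper class of inaccessible cardinals and a fixed inaccessible $\kappa$ which is a limit of inaccessibles. All our unprovability results are therefore relative to the consistency of a Mahlo cardinal.

\subsection{Small types}
Write $\U$ for $\U_0$. A type is \emph{small} if it is equivalent to a type in $\U$; by univalence this is a mere proposition. \emph{Resizing} says that every mere proposition is small. It follows from $\LEM$.

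By the main theorem of \cite{soj}, the induction principle of a $\mathsf W$-suspension is equivalent to homotopy-initiality, and so is a property invariant under equivalence. Hence closure of $\U$ under these types just means that they are small. We grade this requirement by dimension.

\begin{definition}
Let $0\le k\le\infty$. We call $\U$ \emph{$k$-closed} if, whenever $P$ is the pushout of a span of small types, $\tr jP$ is small for all $0\le j\le k$. Here $\tr\infty P$ means $P$. The theory $\HoTT_k$ is HoTT with the closure of $\U$ under $\mathsf W$-suspensions weakened to $k$-closure. The higher universes are unchanged.
\end{definition}

Thus $\HoTT_\infty$ is HoTT, while $\HoTT_0$ asks only that $\U$ have set quotients.

\begin{proposition}\label{thm_small}
In $\HoTT_0$ with resizing:
\begin{enumerate}
\item A subtype of a small type is small, and so is a set which receives a surjection from a small type.
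\item If $\gamma:G\to H$ is a homomorphism of abelian groups with $H$ and $\ker\gamma$ small, then $G$ is small.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), resize the membership predicate, or the relation by which the set is a quotient. For (2), let $F$ be a fiber of $\gamma$. Any point of $F$ gives $F\simeq\ker\gamma$. As smallness is a proposition, $F$ is small under the assumption $\tr{-1}F$. Hence $F\simeq\Sigma_{p:\tr{-1}F}F$ is small, and so is $G$, the sum of the fibers.
\end{proof}

\subsection{Cohomology}
For an abelian group $A$ we have the Eilenberg--MacLane types $K(A,n)$ \cite{LF,BvDR}, and we put $H^n(X;A):=\tr0{X\to K(A,n)}$. The type $K(A,1)$ is equivalent to the type of $A$-torsors in any universe containing $A$. It is the $1$-truncation of a wedge of circles with discs attached, and $K(A,2)$ is $\tr2{\Sigma K(A,1)}$. Hence:

\begin{proposition}\label{thm_coh}
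Let $n\le2$. If $\U$ is $n$-closed and $X,A$ are small, then $K(A,n)$ and $H^n(X;A)$ are small.
\end{proposition}

The functors $H^n(X;-)$ are additive. A short exact sequence $0\to A\to E\xrightarrow{q}D\to0$ gives fiber sequences $K(A,n)\to K(E,n)\to K(D,n)$ for $n\ge1$, and so an exact sequence
\[
H^0(X;D)\xrightarrow{\partial}H^1(X;A)\to H^1(X;E)\xrightarrow{q_*}H^1(X;D)\xrightarrow{\partial}H^2(X;A),
\]
natural in the short exact sequence. The first map sends $f$ to the family of torsors $q^{-1}(f(x))$.

\subsection{Extensions}
Let $R$ be a small ring and $A,B$ small $R$-modules. An \emph{$n$-extension} is an exact sequence of small modules
\[
0\to A\to E_{n-1}\to\cdots\to E_0\to B\to0 .
\]
Two of them are equivalent if they are merely connected by a finite zigzag of chain maps which are the identity on $A$ and $B$. The set of equivalence classes is $\Ext^n_R(B,A)$, and it lies in $\U_1$. We let $\Ext^0$ be the group of linear maps, and write $R[X]$ for the free module on a set $X$.

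The basic theory needs no resolutions and no choice; see \cite[Chs.~III, XII]{maclane}, and \cite{CF,flaten} for HoTT. We use three facts. First, $\Ext^n$ is additive in each variable. Second, splicing satisfies $S\cdot(q_*T)=(q^*S)\cdot T$. Third, a short exact sequence $0\to K\to P\xrightarrow{\pi}B\to0$ gives exact sequences
\begin{equation}\label{les}
\Ext^{n-1}_R(K,A)\to\Ext^n_R(B,A)\xrightarrow{\pi^*}\Ext^n_R(P,A).
\end{equation}

\section{Higher Inductive Types and Sets}\label{sets}

We begin with the two dimensions in which higher inductive types do prove something.

\subsection{The circle}
A \emph{torsor sequence} is an $\N$-indexed family of $\Z$-torsors, and an isomorphism of two of them is a family of equivariant bijections. The circle is equivalent to the type of $\Z$-torsors \cite{BBGS}. So every torsor sequence $P$ has a class $[P]$ in the small set
\[
H:=\tr0{\N\to\Sph^1},
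\]
and $[P]=[Q]$ exactly when $P$ and $Q$ are merely isomorphic. Consider the following first-order sentence of set theory:
\begin{center}
$\sigma$: \emph{some set contains an isomorphic copy of every torsor sequence.}
\end{center}
Let $V$ be the cumulative hierarchy over $\U$. Under $\LEM$ it is a model of ZF, by Thm.~10.5.8 and the proof of Thm.~10.5.11 in \cite{hott}.

\begin{proposition}\label{thm_sigma}
$\HoTT+\LEM$ proves that $V$ satisfies $\sigma$.
\end{proposition}
\begin{proof}
A torsor sequence $P$ of $V$ is also one in the sense of type theory, so it has a class $[P]:H$. If $[P]=[Q]$ for $P,Q$ in $V$, there merely is an isomorphism between them. Its graph is a small family of elements of $V$, hence an element of $V$.

Let $H'\subseteq H$ consist of the classes with a representative in $V$. It is small by $\LEM$. For $h:H'$ let $\rho(h)$ be the least rank of such a representative; it exists because $\in$-induction holds for arbitrary predicates on $V$. The small family $\rho$ is bounded by an ordinal $\lambda$ of $V$, and $V_{\lambda+1}$ is the required set.
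\end{proof}

\subsection{The circle, seen from ZF}
By a \emph{Grothendieck universe} we mean a set $V_\delta$, with $\delta>\omega$, which satisfies second-order ZF. Consider the statement
\begin{center}
$(*)$: \emph{for each ordinal $\theta$ there is a $\theta$-indexed family of pairwise non-isomorphic torsor sequences.}
\end{center}
In ZF it contradicts $\sigma$. Indeed, if $S$ is as in $\sigma$, then sending a sequence to the set of its copies in $S$ injects every ordinal into the power set of $S$, against Hartogs' theorem.

\begin{theorem}\label{thm_zf}
There is a model $M$ of ZF in which every set belongs to a Grothendieck universe, such that $(*)$ holds in $M$ and in each Grothendieck universe of $M$.
\end{theorem}
\begin{proof}
We may assume GCH. For $\alpha<\kappa$ put $\lambda_\alpha=\aleph_{\alpha+1}$. Force with the Easton product which adds, by conditions of size $<\lambda_\alpha$ at level $\alpha$, Cohen subsets
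\[
x_{\alpha,m,z,\xi}\subseteq\lambda_\alpha\qquad(m\in\N,\ z\in\Z,\ \xi<\lambda_\alpha).
\]
Cofinalities and GCH are preserved \cite[Ch.~15]{jech}, and hence so are the inaccessibles. Put
\[
a_{\alpha,m,z}=\{x_{\alpha,m,z,\xi}:\xi<\lambda_\alpha\},\qquad P_\alpha(m)=\{a_{\alpha,m,z}:z\in\Z\},
\]
where $\Z$ acts on $P_\alpha(m)$ by shifting $z$.

Consider the permutations of the indices which preserve $\alpha$ and $m$ and which, for each $(\alpha,m)$, shift $z$ by a constant. They may act on $\xi$ arbitrarily. Let $M'$ be the symmetric extension for this group and the filter generated by the pointwise stabilizers of finite sets of indices. The canonical names of the $x$'s and $a$'s have one-element supports, and the name of the whole family $(P_\alpha)_{\alpha<\kappa}$ is invariant. So this family lies in $M'$.

Suppose that $\alpha\ne\beta$ and that a condition $q$ forces a finitely supported name $\dot f$ to be an isomorphism $P_\alpha\to P_\beta$. Choose $m$ such that no index in the support begins with $(\alpha,m)$. Extend $q$ so that it forces $\dot f_m(\dot a_{\alpha,m,0})=\dot a_{\beta,m,z}$ for some $z$. The set $Z$ of those $\xi$ mentioned by $q$ at level $\alpha$ has size $<\lambda_\alpha$, so there is a permutation $s$ of $\lambda_\alpha$ with $s(Z)\cap Z=\emptyset$. Let $\pi$ send $(\alpha,m,z',\xi)$ to $(\alpha,m,z'+1,s\xi)$ and fix all other indices. Then $\pi q$ is compatible with $q$, and it forces $\dot f_m(\dot a_{\alpha,m,1})=\dot a_{\beta,m,z}$. This contradicts the injectivity of $\dot f_m$. Thus the $P_\alpha$ are pairwise non-isomorphic in $M'$.

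If $\delta\le\kappa$ is inaccessible in the full generic extension, then $V_\delta^{M'}$ is a Grothendieck universe of $M'$. Hence $M=V_\kappa^{M'}$ satisfies ZF, and each of its sets lies in a Grothendieck universe. Finally, any Grothendieck universe $V_\delta^{M'}$ with $\delta\le\kappa$ is closed under $\alpha\mapsto\aleph_\alpha$ and contains $(P_\alpha)_{\alpha<\theta}$ for all $\theta<\delta$. So it satisfies $(*)$.
\end{proof}

\begin{corollary}\label{thm_noncons}
$\HoTT+\LEM$ is not conservative over ZF with a proper class of Grothendieck universes. It proves that $V$ satisfies $\sigma$, while the set theory proves neither $\sigma$ nor that $\sigma$ holds in some Grothendieck universe.
\end{corollary}

The same model has a semantic consequence. By the \emph{category of sets} in a model of HoTT we mean its closed $0$-truncated types, from all universes, and the maps between them up to homotopy.

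\begin{corollary}\label{thm_topos}
The sets of $M$ form an elementary topos, with a natural numbers object and with every object in a universe, which is not equivalent to the category of sets in any model of HoTT.
\end{corollary}
\begin{proof}
Suppose it were. Finite limits, dependent products, surjections and $\N$ are determined by the category, so they agree on both sides. The set $H$ corresponds to a set of $M$. For an ordinal $\theta$ of $M$, the family in $(*)$ is a family of $\Z$-torsors over $\theta\times\N$. It therefore gives a map $\theta\to H$, that is, a function in $M$. If $\alpha$ and $\beta$ have the same image, then the set of isomorphisms $P_\alpha\to P_\beta$ surjects onto $1$, so it is nonempty in $M$ and $\alpha=\beta$. Thus every ordinal of $M$ injects into $H$ within $M$, which is impossible.
\end{proof}

\subsection{The second dimension}
The argument for the circle applies to all $1$-extensions.

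\begin{proposition}[Christensen and Flaten \cite{CF}]\label{thm_ext1}
In $\HoTT_1$, every $\Ext^1_R(B,A)$ is small.
\end{proposition}
\begin{proof}
Send an extension to its family of fibers $T:B\to K(A,1)$. The type of such families is small. The extensions over a given $T$ are certain module structures on the small set $\Sigma_{b:B}T_b$, and these form a small set. So the type of extensions is small, and $\Ext^1$ is its set truncation.
\end{proof}

For a free module the fibers over the generators carry all the information.

\begin{proposition}\label{thm_free}
For a small set $X$ and a small module $N$, taking fibers over the generators is a bijection $\Ext^1_R(R[X],N)\to H^1(X;N)$, natural in $N$.
\end{proposition}
\begin{proof}
Given $N$-torsors $(T_x)_{x:X}$, let $M(T)$ be the quotient of $N\oplus R[\Sigma_xT_x]$ by the relations $[n+t]=n+[t]$. The sequence $N\to M(T)\to R[X]\to0$ is exact, because each $T_x$ is inhabited and transitive.

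We claim that $N\to M(T)$ is injective. If $X=\{1,\ldots,r\}$, we may choose a point in each $T_x$, and then $M(T)\cong N\oplus R^r$. An arbitrary $X$ is the filtered colimit of the sets $\{1,\ldots,r\}$ mapping to it, and $M(T)$ is the colimit of the corresponding modules. So an element of $N$ which vanishes in $M(T)$ vanishes at a finite stage, and is zero.

The fiber of $M(T)$ over $x$ receives a map of torsors from $T_x$, hence is isomorphic to it. Conversely, an extension with fibers $T$ receives a map of extensions from $M(T)$, hence is isomorphic to it.
\end{proof}

\begin{theorem}\label{thm_ext2}
In $\HoTT_2$ with resizing, every $\Ext^2_R(B,A)$ is small.
\end{theorem}
\begin{proof}
A $2$-extension $E$ is a splice $S_1\cdot S_0$ of short exact sequences
\[
S_1:\ 0\to A\to E_1\xrightarrow{q}D\to0,\qquad S_0:\ 0\to D\to E_0\to B\to0 .
\]
View $B$ as a set, and $\mathsf{id}_B$ as an element of $H^0(B;B)$. Put
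\[
\gamma(E):=\partial\partial(\mathsf{id}_B):H^2(B;A).
\]
By naturality of $\partial$, this defines a map $\gamma:\Ext^2_R(B,A)\to H^2(B;A)$ which is natural in $A$. A natural transformation between additive functors is additive, so $\gamma$ is a homomorphism. Its target is small by Prop.~\ref{thm_coh}.

Let $\pi:R[B]\to B$ be the canonical surjection and $K$ its kernel. Suppose $\gamma(E)=0$. Then $\partial(\mathsf{id}_B):H^1(B;D)$ lies in the image of $q_*$. Under Prop.~\ref{thm_free} this class corresponds to $\pi^*S_0$. So there merely is $T:\Ext^1_R(R[B],E_1)$ with $\pi^*S_0=q_*T$. Since $q^*S_1$ splits,
\[
\pi^*E=S_1\cdot(q_*T)=(q^*S_1)\cdot T=0 .
\]
By (\ref{les}), $E$ lies in the image of $\Ext^1_R(K,A)$, which is small by Prop.~\ref{thm_ext1}. Hence $\ker\gamma$ is small by Prop.~\ref{thm_small}(1), and Prop.~\ref{thm_small}(2) finishes the proof.
\end{proof}

\section{Acyclic Models}\label{models}

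We now work in the metatheory and describe a family of models. The word \emph{space} means an $\infty$-groupoid. A space is \emph{$\delta$-small} if it is equivalent to a CW complex with fewer than $\delta$ cells.

For $\alpha<\kappa$ let $\delta_\alpha$ be the least inaccessible greater than $\sup_{\beta<\alpha}\delta_\beta$. This sequence is cofinal in $\kappa$, and $\alpha<\delta_\alpha$. The data for a model is a family $(Y_\alpha)_{\alpha<\kappa}$ of pointed connected spaces such that $Y_\alpha$ is $\delta_{\alpha+1}$-small. Write $\Gamma_\alpha=\pi_1Y_\alpha$.

We take countably many copies of each space. Put $I=\kappa\times\N$ and $I_\alpha=\alpha\times\N$, and for $i=(\alpha,m)$ put $Y_i=Y_\alpha$ and $\Gamma_i=\Gamma_\alpha$. For finite $F\subseteq I$ let $Y_F=\prod_{i\in F}Y_i$, and for any $J\subseteq I$ let $\Gamma_J=\prod_{i\in J}\Gamma_i$.

\begin{definition}
Let $Y_i^{\triangleright}$ be $Y_i$ with a terminal object adjoined. For $J\subseteq I$, let $\C_J$ be the full subcategory of $\prod_{i\in J}Y_i^{\triangleright}$ on the objects which are terminal in all but finitely many coordinates. Let $\E_J$ be the $\infty$-topos of sheaves on $\C_J$ for the topology in which all nonempty sieves cover, and put $\E=\E_I$.
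\end{definition}

Thus an object of $\C_J$ is a pair $c=(F,y)$ with $F\subseteq J$ finite and $y\in Y_F$. An arrow $(F',y')\to(F,y)$ exists only if $F\subseteq F'$, and is then a path from $y'|_F$ to $y$. For $i\notin F$ and $z\in Y_i$ we write $(c,z)$ for $(F\cup\{i\},(y,z))$, and call the arrow $(c,z)\to c$ a \emph{step in direction $i$}.

The sets of $\E$ depend only on the groups. We shall see that they are the \emph{continuous} $\Gamma_I$-sets, those in which each element is fixed by $\Gamma_{I\setminus F}$ for some finite $F$. The higher types depend on the spaces. We choose the lowest universe as follows, for a fixed $k\le\infty$.

\begin{definition}
A presheaf on $\C_J$ is \emph{$\alpha$-bounded} if its values are $\delta_\alpha$-small $k$-types and it sends the steps in directions outside $I_\alpha$ to equivalences. It is \emph{bounded} if it is $\alpha$-bounded for some $\alpha<\kappa$.
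\end{definition}

\begin{definition}
The family $(Y_\alpha)$ is \emph{$k$-invisible} if for each $\alpha$ and each $\delta_\alpha$-small $k$-type $Z$, the inclusion of constant maps $Z\to\Map(Y_\alpha,Z)$ is an equivalence.
\end{definition}

\begin{proposition}\label{thm_model}
If $(Y_\alpha)$ is $k$-invisible, then $\E$ carries a model of $\HoTT_k+\LEM$ in which a closed type is small exactly when it is a bounded sheaf. If $k=\infty$, then $\U$ is also closed under localization at small families of maps.
\end{proposition}

Localizations \cite{RSS} are the basic infinitary higher inductive types. The next proposition holds in any of these models, and its hypothesis concerns only the groups.

\begin{proposition}\label{thm_many}
Let $n\ge1$. If $H^n(\Gamma_\alpha;\Z)\ne0$ for all $\alpha<\kappa$, then in the model of Prop.~\ref{thm_model} the group $\Ext^n_\Z(\Z[\N],\Z)$ is not small.
\end{proposition}

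So we want spaces which are invisible although their fundamental groups have cohomology.

\begin{proposition}\label{thm_spaces}
Let $(n,k)$ be $(1,0)$, $(2,1)$, or $(n,\infty)$ with $n\ge3$. There is a $k$-invisible family with $H^n(\Gamma_\alpha;\Z)\ne0$ for all $\alpha<\kappa$.
\end{proposition}

\subsection{Main theorem}

\begin{theorem}\label{thm_main}
Let $0\le k\le\infty$ and $n\ge1$.
\begin{enumerate}
\item If $n\le\min(k,2)$, then $\HoTT_k$ with resizing proves that $\Ext^n_R(B,A)$ is small for every small ring $R$ and all small $R$-modules $A,B$.
\item If $n>\min(k,2)$, then $\HoTT_k+\LEM$ has a model in which $\Ext^n_\Z(\Z[\N],\Z)$ is not small. For $n\ge3$ the lowest universe of this model can be taken to be closed under pushouts and localizations.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof outline]
Part (1) is Prop.~\ref{thm_ext1} and Thm.~\ref{thm_ext2}. A model of $\HoTT_k$ is a model of $\HoTT_j$ for all $j\le k$, so for part (2) it suffices to treat the pairs $(n,k)$ listed in Prop.~\ref{thm_spaces}. The steps, carried out in full in the appendix, are these:
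\begin{enumerate}
\item[\emph{1)}] \emph{Describe the sheaves, the slices and the sets of $\E$, see \ref{pf_prelim}.}
\item[\emph{2)}] \emph{Show that invisibility makes the bounded sheaves into a $k$-closed universe, which is Prop.~\ref{thm_model}; see \ref{pf_infl} and \ref{pf_univ}.}
\item[\emph{3)}] \emph{Construct $\kappa$ inequivalent extensions, which gives Prop.~\ref{thm_many}; see \ref{pf_many}.}
\item[\emph{4)}] \emph{Construct the spaces, which gives Prop.~\ref{thm_spaces}; see \ref{pf_spaces}.}
\end{enumerate}
The three propositions together give part (2).
\end{proof}

The following table shows when smallness is provable, with resizing or with $\LEM$.
\begin{center}
\begin{tabular}{l|ccc}
$\U$ is closed under & $\Ext^1$ & $\Ext^2$ & $\Ext^n$, $n\ge3$\\ \hline
set-truncated pushouts & no & no & no\\
groupoid-truncated pushouts & yes & no & no\\
all pushouts & yes & yes & no\\
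all pushouts and localizations & yes & yes & no
\end{tabular}
\end{center}
In particular, $\HoTT+\LEM$ is not conservative over $\HoTT_1+\LEM$ for statements about small sets. Torsors do not exhaust what higher inductive types prove about sets.

All the statements in the table follow from a very weak choice principle, WISC \cite{BM}. It says that for each small set $B$ there merely is a small family of surjections $X_j\to B$ from small sets, such that for every surjection $X\to B$ from a small set, some $X_j\to B$ merely factors through $X$.

\begin{corollary}
$\HoTT+\LEM$ does not prove WISC, even if $\U$ is closed under localizations.
\end{corollary}
\begin{proof}
It suffices to show that WISC and resizing make every $\Ext^n_R(B,A)$ small. We use induction on $n$, for all $B$ at once; the case $n=0$ is clear. Let $K_j$ be the kernel of $\pi_j:R[X_j]\to B$. For an $n$-extension $E$, some $\pi_j$ factors through $E_0$, so $\pi_j^*E=0$. By (\ref{les}), the map $\Sigma_j\,\Ext^{n-1}_R(K_j,A)\to\Ext^n_R(B,A)$ is surjective. Now apply Prop.~\ref{thm_small}(1).
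\end{proof}

\section{Conclusion}
Together with univalence, the finitary higher inductive types change the theory of sets. The circle proves a sentence beyond ZF with Grothendieck universes, and it prevents some elementary toposes from being the sets of a model. The second dimension proves a further statement which groupoids do not. Along the scale of the groups $\Ext^n$, the gain stops there.

We have not axiomatized all the consequences of HoTT for sets, and we do not claim that higher dimensions add nothing of any kind. Our models suggest asking whether torsors and gerbes are the only obstructions to extending a topos with universes to a model of HoTT. We also leave open whether $\Ext^2$ is small without resizing, and whether it is provably a set when computed inside $V$.

\appendix
\section{Proof of the Main Theorem}

\subsection{\emph{Preliminaries}}\label{pf_prelim}

\paragraph{Sheaves.}
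The spaces $Y_F$ are connected. So objects of $\C_J$ with the same $F$ are equivalent, and any two parallel arrows differ by an automorphism of their source. A sieve on $c=(F,y)$ is therefore given by an upward closed collection of finite supersets of $F$.

For $i\in J\setminus F$, let $R_i$ be the sieve of the supersets containing $i$. Evaluating on objects shows that $R_i$ is the colimit over $z\in Y_i$ of the representables $(c,z)$. The pullback of $R_i$ along an arrow of $\C_J$ is either of the same form or maximal. Hence inverting these sieves is a topological localization \cite[\S\S6.2.1--6.2.2]{HTT}. Its topology consists of all nonempty sieves, since each of them contains a finite intersection of the $R_i$. Thus a presheaf $E$ is a sheaf exactly when
\begin{equation}\label{sheaf}
E(c)\longrightarrow\lim_{z\in Y_i}E(c,z)
\end{equation}
is an equivalence for all $c=(F,y)$ and $i\in J\setminus F$.

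\paragraph{Slices.}
We have $\C_J/c\simeq\C_{J\setminus F}$, compatibly with the topologies. So the slice of $\E_J$ over the sheafification of $c$ is $\E_{J\setminus F}$. Restriction to a slice preserves $\alpha$-boundedness. A sheaf is merely inhabited exactly when it has a section over some $c$.

\paragraph{Sets.}
By (\ref{sheaf}), a sheaf of sets is a compatible system of $\Gamma_F$-sets $E(F)$ with $E(F)=E(F\cup\{i\})^{\Gamma_i}$. Taking the union identifies these sheaves with the continuous $\Gamma_J$-sets. The inverse sends $S$ to $F\mapsto S^{\Gamma_{J\setminus F}}$. Restriction to a slice is restriction to the subgroup $\Gamma_{J\setminus F}$, and exactness of a sequence of abelian sheaves is exactness of the underlying groups.

This category is Boolean and two-valued. So $\LEM$ holds in $\E$, and each closed proposition is either true or false. A continuous set of cardinality $<\kappa$ is a bounded sheaf, because the finite supports of its elements can all be chosen in a single $I_\alpha$.

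\paragraph{Type theory.}
We use the following result of Shulman \cite{shulman}, together with \cite{LS}. Every Grothendieck $\infty$-topos is presented by a model of type theory with $\Sigma$-, $\Pi$-, identity and W-types, finite types, $\N$ and pushouts. For each sufficiently large inaccessible $\lambda$ it has a univalent universe, closed under $\Sigma$-, $\Pi$- and identity types, which classifies the maps with $\lambda$-small fibers. Such a universe is closed up to equivalence under the remaining type formers. This is enough for propositional computation rules, since homotopy-initiality is invariant under equivalence \cite{AGS,soj}. Fix a sequence $\mathcal V_0,\mathcal V_1,\ldots$ of these universes for $\E$, for inaccessibles above $\kappa$.

\subsection{\emph{Bounded sheaves}}\label{pf_infl}
From now until the end of \ref{pf_many}, the family $(Y_\alpha)$ is $k$-invisible.

Fix $J\subseteq I$ and $\alpha<\kappa$. We have $\C_J=\C_{J\cap I_\alpha}\times\C_{J\setminus I_\alpha}$. The first factor is $\delta_\alpha$-small and the second has a terminal object. Let $p^*$ be precomposition with the projection to the first factor; we call it \emph{inflation}.

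Inflation is fully faithful, and its image consists of the presheaves which invert the steps in directions outside $I_\alpha$. It preserves limits, colimits and truncations of presheaves. Its left adjoint $p_!$ takes the colimit over the second factor. Since colimits of spaces are stable under pullback,
\[
p_!(p^*A\times_{p^*B}X)\simeq A\times_Bp_!X ,
\]
and passing to right adjoints shows that $p^*$ preserves dependent products.

\begin{proposition}\label{thm_sheafify}
Let $E$ be a presheaf of $\delta_\alpha$-small $k$-types on $\C_{J\cap I_\alpha}$, with sheafification $aE$. Then $p^*aE$ is the sheafification of $p^*E$, and it is $\alpha$-bounded.
\end{proposition}
\begin{proof}
The site is $\delta_\alpha$-small and $\delta_\alpha$ is inaccessible, so $aE$ has $\delta_\alpha$-small values. They are $k$-types because sheafification is left exact.

We check (\ref{sheaf}) for $p^*aE$. In a direction $i\in I_\alpha$ it is the sheaf condition for $aE$. In a direction $i=(\beta,m)$ with $\beta\ge\alpha$, it is the inclusion of constant maps $Z\to\Map(Y_\beta,Z)$ for a value $Z$ of $aE$. This is an equivalence by invisibility, as $\delta_\alpha\le\delta_\beta$. So $p^*aE$ is a sheaf.

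Finally, $p^*$ preserves colimits and sends each generating sieve $R_i$ to a generating sieve. It therefore preserves local equivalences, in particular $E\to aE$.
\end{proof}

\begin{proposition}\label{thm_local}
A sheaf $E$ on $\C_J$ is bounded as soon as its restriction to some slice $\C_J/c$ is bounded.
\end{proposition}
\begin{proof}
Let $c=(F,y)$. Choose $\alpha$ such that $F\subseteq I_\alpha$ and the restriction is $\alpha$-bounded. Iterating (\ref{sheaf}) gives
\[
E(F',y')\simeq\lim_{z\in Y_{F\setminus F'}}E(F'\cup F,(y',z)).
\]
Every object on the right admits an arrow to $c$, and $Y_{F\setminus F'}$ is $\delta_\alpha$-small. So the limit is a $\delta_\alpha$-small $k$-type. A step in a direction outside $I_\alpha$ induces an equivalence on each term, and hence on the limit.
\end{proof}

Call a map of sheaves $E\to B$ on $\C_J$ \emph{fiberwise bounded} if for all $c$ and $b\in B(c)$ the fiber $b^*E$ is a bounded sheaf on $\C_J/c$. The bound may depend on $b$.

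\begin{proposition}\label{thm_sum}
If $B$ is bounded and $E\to B$ is fiberwise bounded, then $E$ is bounded.
\end{proposition}
\begin{proof}
Let $B$ be $\alpha$-bounded. Every element of $B$ is the restriction of an element over some $(F,y)$ with $F\subseteq I_\alpha$. Up to equivalence there are fewer than $\kappa$ of the latter. Since $\kappa$ is regular, there is $\beta\ge\alpha$ such that all their fibers are $\beta$-bounded. By restriction, every $b^*E$ is then $\beta$-bounded.

The base and the fibers of $E(c)\to B(c)$ are thus $\delta_\beta$-small $k$-types, and so is $E(c)$. A step in a direction outside $I_\beta$ induces an equivalence on the base and on each fiber, and hence on $E$.
\end{proof}

\subsection{\emph{Bounded sheaves form a universe}}\label{pf_univ}

\begin{proof}[Proof of Prop.~\ref{thm_model}]
The space $\mathcal V_0(c)$ is a space of sheaves on $\C_I/c$. Let $\U(c)$ be the union of the components of the bounded ones. This is a subpresheaf of $\mathcal V_0$, and by Prop.~\ref{thm_local} it is a subsheaf. It classifies the fiberwise bounded maps. In the type theory it is the subtype of $\mathcal V_0$ cut out by a predicate, so it is a univalent universe, and it lies in $\mathcal V_1$. We interpret $\U_0$ as $\U$ and $\U_m$ as $\mathcal V_m$ for $m\ge1$.

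It remains to show that the predicate is closed under the type formers. Each closure statement is a proposition, and may be checked at each object of the site. So we work in $\E_J$ with $J$ cofinite. By Prop.~\ref{thm_sum}, the input of a type former consists of finitely many bounded sheaves and maps between them. For a suitable $\alpha$, these are all inflated from $\delta_\alpha$-small sheaves on $\C_{J\cap I_\alpha}$.

\begin{itemize}
\item Closure under $\Sigma$-types is Prop.~\ref{thm_sum}.

\item Finite limits and dependent products of sheaves are computed in presheaves, and inflation preserves them. Over a $\delta_\alpha$-small site they preserve $\delta_\alpha$-smallness, and they preserve $k$-types. This gives identity types and $\Pi$-types.

\item The finite types and $\N$ are sheafifications of constant presheaves, so Prop.~\ref{thm_sheafify} applies. By $\LEM$, all mere propositions are small.

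\item For $j\le k$, the $j$-truncated pushout in $\E_J$ is the sheafification of the $j$-truncated pushout of presheaves. The latter is $\alpha$-bounded, so Prop.~\ref{thm_sheafify} applies again. Thus $\U$ is $k$-closed.

\item For W-types we argue internally. The M-type of a small signature is built from $\Sigma$-, $\Pi$- and identity types by recursion on $\N$ \cite{ACS}, so it is small. Let $\iota$ be the canonical map to it from the W-type. The fiber of $\iota$ over $\iota(\mathsf{sup}(a,f))$ is the product over $b$ of its fibers over $\iota(f(b))$. By induction these fibers are contractible. So $\iota$ is an embedding, and the W-type is small by Prop.~\ref{thm_small}(1).
\end{itemize}

Finally let $k=\infty$, and let $f$ be a small family of maps and $E$ a small type, all inflated from $\C_{J\cap I_\alpha}$. Form the localization $E\to E'$ in $\E_{J\cap I_\alpha}$. It is given by a small object argument of length $<\delta_\alpha$, so $E'$ has $\delta_\alpha$-small values. By Prop.~\ref{thm_sheafify}, $p^*E'$ is a bounded sheaf. It is local, since locality is expressed by $\Sigma$-, $\Pi$- and identity types. The map $E\to E'$ lies in the strongly saturated class generated by the base changes of $f$. Inflation followed by sheafification preserves colimits and pullbacks, so the corresponding statement holds for $p^*E\to p^*E'$. Hence this map is the localization in $\E_J$.
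\end{proof}

\subsection{\emph{Many extensions}}\label{pf_many}

\begin{proof}[Proof of Prop.~\ref{thm_many}]
In $\E$, the groups $\Z$ and $\Z[\N]$ are the usual ones with trivial action. For each $\alpha$ choose a nonzero class in
\[
H^n(\Gamma_\alpha;\Z)=\Ext^n_{\Z[\Gamma_\alpha]}(\Z,\Z).
\]
Using the bar resolution, represent it by an $n$-extension $e_\alpha$ of $\Gamma_\alpha$-modules of cardinality $<\kappa$. Let $e_{\alpha,m}$ be a copy of $e_\alpha$ on which $\Gamma_I$ acts through the coordinate $(\alpha,m)$.

The direct sum of the $e_{\alpha,m}$ over $m\in\N$ is an $n$-extension of $\Z[\N]$ by $\Z[\N]$. Push it out along the sum map $\Z[\N]\to\Z$, and call the result $\xi_\alpha$. Its terms are continuous and of cardinality $<\kappa$. So $\xi_\alpha$ is a global element of $\Ext^n_\Z(\Z[\N],\Z)$ in $\E$. Its pullback along the $m$-th generator $\Z\to\Z[\N]$ is equivalent to $e_{\alpha,m}$, by the inclusion of the $m$-th summand.

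Suppose that $\xi_\alpha=\xi_\beta$ holds in $\E$ for some $\alpha\ne\beta$. Then a zigzag between them exists over some object $(F,y)$ of the site. It is a finite zigzag of $n$-extensions of continuous $\Gamma_{I\setminus F}$-modules. Choose $m$ with $(\alpha,m)\notin F$. Restrict the zigzag to the subgroup $\Gamma_{(\alpha,m)}$, and pull it back along the $m$-th generator.

The result is a zigzag of $\Gamma_\alpha$-modules from $e_\alpha$ to an extension on which $\Gamma_\alpha$ acts trivially, namely $e_{\beta,m}$. The class of the latter comes from the group $\Ext^n_\Z(\Z,\Z)$ of the metatheory, which is zero. This contradicts the choice of $e_\alpha$.

So the sheaf $\Ext^n_\Z(\Z[\N],\Z)$ has at least $\kappa$ global sections, and is not bounded. The proposition that it is small is therefore not true in $\E$, and hence false.
\end{proof}

\subsection{\emph{Invisible spaces}}\label{pf_spaces}
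Recall that a space or group is \emph{acyclic} if its reduced integral homology vanishes. Every infinite group embeds in an algebraically closed group of the same cardinality \cite{scott}. Algebraically closed groups are simple \cite{neumann} and acyclic \cite{BDH}. Thus, for an infinite cardinal $\delta$, every group of cardinality at most $\delta$ embeds in a simple acyclic group of cardinality exactly $\delta$.

\begin{proposition}\label{thm_groups}
For each $n\ge2$ and each infinite cardinal $\delta$ there is a group $G_n(\delta)$ of cardinality $\delta$ which has the homology of $\Sph^n$ and has no nontrivial homomorphism to a group of cardinality $<\delta$.
\end{proposition}
\begin{proof}
Start with $G_1=\Z$. Given $G_n$, embed it in a simple acyclic group $Q$ of cardinality $\delta$, and put $G_{n+1}=Q*_{G_n}Q$. The Mayer--Vietoris sequence gives $\tilde H_{j+1}(G_{n+1})\cong\tilde H_j(G_n)$. A homomorphism from $G_{n+1}$ to a group of cardinality $<\delta$ is not injective on either copy of $Q$. By simplicity it is trivial on both, and they generate.
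\end{proof}

\begin{proof}[Proof of Prop.~\ref{thm_spaces}]
For $(n,k)=(1,0)$ take $Y_\alpha=\Sph^1$. Every map from a connected space to a set is constant, and $H^1(\Z;\Z)\ne0$.

For $n\ge2$ put $\Gamma_\alpha=G_n(\delta_\alpha)$, so that $H^n(\Gamma_\alpha;\Z)\cong\Z$.

For $(n,k)=(2,1)$ take $Y_\alpha=B\Gamma_\alpha$. A $\delta_\alpha$-small $1$-type is a disjoint union of spaces $BG$ with $|G|<\delta_\alpha$. The space $\Map(B\Gamma_\alpha,BG)$ is the action groupoid of $G$ on the set of homomorphisms $\Gamma_\alpha\to G$. This set is a singleton, so the groupoid is $BG$.

For $n\ge3$ and $k=\infty$, we have $H_1(\Gamma_\alpha)=H_2(\Gamma_\alpha)=0$. By the Hurewicz theorem, the plus construction $B\Gamma_\alpha^+$ is $2$-connected. Let $Y_\alpha$ be the homotopy fiber of $B\Gamma_\alpha\to B\Gamma_\alpha^+$. It is connected, acyclic and $\delta_{\alpha+1}$-small, and the long exact sequence gives $\pi_1Y_\alpha\cong\Gamma_\alpha$.

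For an acyclic space $Y$ and any space $Z$, the map $Z\to\Map(Y,Z)$ is an inclusion of components. Its image consists of the maps which are trivial on $\pi_1$; see \cite{HH}, and \cite{BdJR} for the first statement in HoTT. If $Z$ is $\delta_\alpha$-small, then its fundamental groups have cardinality $<\delta_\alpha$, so every map $Y_\alpha\to Z$ is trivial on $\pi_1$. Hence $Z\to\Map(Y_\alpha,Z)$ is an equivalence, and the family is $\infty$-invisible.
\end{proof}

\end{document}
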